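\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\mods}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\wide}{wide}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\NC}{NC}
\newcommand{\bt}{\mathsf{b}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ncal}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Shellability of shard intersection orders]{Ordered $\tau$-tilting modules and the shellability of shard intersection orders}
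\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The shard intersection order of every simplicial hyperplane arrangement, and hence of every finite Coxeter group, is shown to be shellable. So is the lattice of wide subcategories of every $\tau$-tilting finite algebra. Moreover, convex ear decompositions are constructed for these lattices and for the noncrossing partition lattices of all finite Coxeter groups.
\end{abstract}

\maketitle

\section{Introduction}

Shards are convex pieces of the hyperplanes of a simplicial arrangement which control the lattice theory of its poset of regions. Reading \cite{Rea11} showed that their intersections form a graded lattice, the \emph{shard intersection order}. For a finite Coxeter group $W$ this is a lattice structure on $W$ which contains the noncrossing partition lattice $\NC(W)$. Both lattices also occur in representation theory, as the lattice $\wide A$ of wide subcategories of a finite dimensional algebra $A$. Path algebras of Dynkin quivers give noncrossing partitions \cite{IT09}, and their preprojective algebras give shard intersection orders \cite{Tho18}. More generally, $\wide A$ is a lattice of shard intersections whenever $A$ is $\tau$-tilting finite \cite{Miz22}.

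A basic question about a graded lattice is whether it is shellable, since this determines the topology of all of its intervals. The lattice $\NC(W)$ is EL-shellable \cite{ABW07}. The same holds for the shard intersection order in type $A$ by Bancroft \cite{Ban11} and in all classical types by Petersen \cite{Pet11}. Their proofs rely on permutation models, and the shellability of the shard intersection order for the remaining Coxeter groups is left as an open problem in \cite{Pet11}. On the algebraic side, Barnard and Hanson \cite{BH22} labelled the maximal chains of $\wide A$ by the $\tau$-exceptional sequences of \cite{BM21} and obtained EL-shellability for representation-directed algebras. Preprojective algebras of type $A$ are treated in \cite{Han23}. The first main theorem of this paper settles the shellability problem for all simplicial arrangements and all $\tau$-tilting finite algebras, without using any classification.

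\begin{theorem}[Theorem \ref{thm:shelling}]\label{thm:intro1}
Let $\Psi$ be one of the following lattices, of rank $n\geq 2$:
\begin{enumerate}
\item the lattice $\wide A$ of a $\tau$-tilting finite algebra $A$;
\item the shard intersection order of a simplicial arrangement, with any base region;
\item the lattice $\NC(W)$ of a finite Coxeter group $W$.
\end{enumerate}
Then $\Psi$ is shellable. In particular, the shard intersection order of every finite Coxeter group is shellable.
\end{theorem}

The method is adapted from Kaipel's work on the Auslander algebra of $K[x]/(x^t)$ \cite{Kai26}. There, exceptional sequences are lifted to TF-ordered tilting modules along the bijection of Mendoza and Treffinger \cite{MT20}. A mutation of the sequence becomes a mutation of the module, which moves its torsion class in a known direction, and perpendicular categories reduce every position of the sequence to the first. In the present paper such a lift is constructed for all chains of $\Psi$, maximal or not. Every chain turns out to have a unique highest lift, and sorting the chains by these lifts gives the shelling.

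This sorting yields more than a shelling. The maximal chains which lift to the same $\tau$-tilting module form a sphere if the module is projective. Otherwise they form a ball, which is attached to the previous chains along its entire boundary. This is the second main theorem.

\begin{theorem}[Theorem \ref{thm:ears}]\label{thm:intro2}
For each lattice $\Psi$ in Theorem \ref{thm:intro1}, the order complex of the proper part of $\Psi$ has a convex ear decomposition. For $\Psi=\wide A$ the ears are indexed by the basic $\tau$-tilting $A$-modules, and the facets of an ear are the TF-orders of that module.
\end{theorem}

By theorems of Chari \cite{Cha97} and Swartz \cite{Swa06}, these complexes are therefore doubly Cohen--Macaulay, and their $h$-vectors satisfy $h_{i-1}\leq h_i\leq h_{n-1-i}$ for $1\leq i\leq (n-1)/2$. Convex ear decompositions were previously constructed for geometric lattices \cite{NS04} and for supersolvable lattices with nowhere zero M\"obius function \cite{Sch09}. Noncrossing partition lattices of types $A$ and $B$ were shown to be doubly Cohen--Macaulay in \cite{KK13}.

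The shelling above is not lexicographic. For algebras, a lexicographic one is obtained by TF-ordering all indecomposable $\tau$-rigid modules at once.

\begin{theorem}[Theorem \ref{thm:CL}]\label{thm:intro3}
For every $\tau$-tilting finite algebra $A$, the lattice $\wide A$ is dual CL-shellable.
\end{theorem}

The ears are already visible in rank two.

\begin{example}
Let $A$ be the Auslander algebra of $K[x]/(x^2)$. Its basic $\tau$-tilting modules are $P(1)\oplus P(2)$, $P(1)\oplus S(1)$ and $P(2)\oplus S(2)$. The first has two TF-orders and the others have one each. Write $J(-)$ for the $\tau$-perpendicular category. The proper part of $\wide A$ consists of four points. The first ear is the $0$-sphere $\{J(P(1)),J(P(2))\}$, and the other two ears are the points $J(S(1))$ and $J(S(2))$.
\end{example}

The paper is organised as follows. Section \ref{sec:prelim} introduces a class of fans which covers all three cases of Theorem \ref{thm:intro1}. Section \ref{sec:flags} lifts chains to flags of cones. The three theorems are proved in Section \ref{sec:ordering}, and Section \ref{sec:example} works out an example of rank three.

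\section{Preliminaries}\label{sec:prelim}

For a finite bounded graded poset $\Psi$, let $\Delta(\Psi)$ be the simplicial complex of chains in its proper part $\Psi\setminus\{\hat 0,\hat 1\}$. An ordering of the facets of a pure complex is a \emph{shelling} if, for each facet, its faces which lie in no earlier facet have a unique minimal element. The poset $\Psi$ is \emph{shellable} if $\Delta(\Psi)$ has a shelling.

\begin{definition}\cite{Cha97}
A \emph{convex ear decomposition} of a pure $(d-1)$-dimensional complex is a covering by subcomplexes $\Delta_1,\dots,\Delta_m$ with the following properties. The complex $\Delta_1$ is the boundary of a simplicial $d$-polytope. For $j\geq 2$, the complex $\Delta_j$ is a $(d-1)$-ball, is isomorphic to a proper subcomplex of the boundary of a simplicial $d$-polytope, and satisfies $\Delta_j\cap\bigcup_{i<j}\Delta_i=\partial\Delta_j$.
\end{definition}

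Throughout, $\Sigma$ is a finite complete simplicial fan in an $n$-dimensional real vector space $V$. A cone of $\Sigma$ is identified with its set of rays, and a ray with a chosen generator. Adding and removing a ray are written $F+\rho$ and $F-\rho$. Cones of dimension $n$, $n-1$ and $n-2$ are called \emph{chambers}, \emph{walls} and \emph{ridges}.

For a cone $F$ and a subset $D\supseteq F$ of $V$, let $D/F$ be the image of $D$ in $V/\spn F$. The cones $G/F$ with $G\supseteq F$ form a complete simplicial fan $\Sigma/F$. Suppose that $D$ is a convex union of cones of $\Sigma$ and that $z$ lies in the relative interior of $F$. Then the class of $v\in V$ lies in $D/F$ if and only if $z+\varepsilon v\in D$ for small $\varepsilon>0$. Hence passing to $D/F$ commutes with intersections of such sets, and a cone $G\supseteq F$ lies in $D$ if and only if $G/F\subseteq D/F$.

Fix a point $p\in V$ which lies in the span of no wall. If $s$ is a set with the same span as a wall, let $\nu_s$ be the linear form which vanishes on $s$ and has $\nu_s(p)=1$. Write $T\to T'$ if the chambers $T$ and $T'$ share a wall $Z$ and $\nu_Z\geq0$ on $T$. In this case $Z$ is an \emph{upper} wall of $T$ and a \emph{lower} wall of $T'$.

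\begin{definition}\label{def:sharded}
A \emph{sharded fan} is a pair $(\Sigma,p)$ together with a set of convex cones of dimension $n-1$, called \emph{shards}, such that the following hold.
\begin{enumerate}
\item[(S1)] Every shard is a union of walls, and every wall lies in exactly one shard.
\item[(S2)] For every ridge $H$ there are exactly two shards $s_1,s_2\supseteq H$ for which $s_i/H$ is a line. For every other shard $s\supseteq H$, the form $\nu_s$ lies in the open segment between $\nu_{s_1}$ and $\nu_{s_2}$.
\item[(S3)] The relation $\to$ has no oriented cycles.
\end{enumerate}
For a cone $F$, let $w(F)$ be the set of shards containing $F$. The sets $w(F)$, ordered by inclusion, form the poset $\Psi(\Sigma)$.
\end{definition}

In (S2) the forms $\nu_{s_1}$ and $\nu_{s_2}$ are distinct by (S1). For every cone $F$, the fan $\Sigma/F$ is again sharded, by the image of $p$ and the cones $s/F$ with $s\in w(F)$. This is the geometric form of passing to a perpendicular category.

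By (S3), the arrows generate a partial order on the chambers, with $T<T'$ if $T\to T'$. For a chamber $T$, write $p=\sum_{\rho\in T}c_\rho\rho$ and set $R(T)=\{\rho\in T: c_\rho<0\}$. The wall $T-\rho$ is a lower wall of $T$ exactly when $\rho\in R(T)$. For a cone $F$, let $\bt(F)$ and $\tp(F)$ be the chambers containing $F$ whose images in $\Sigma/F$ contain the classes of $p$ and $-p$, respectively. Then
\begin{equation}\label{eq:interval}
\bt(F)=T\iff R(T)\subseteq F\subseteq T,\qquad\quad \tp(F)=T\iff T\setminus R(T)\subseteq F\subseteq T.
\end{equation}
Every chamber containing $F$, other than $\bt(F)$, has a lower wall containing $F$. Thus $\bt(F)$ is the least chamber containing $F$, and similarly $\tp(F)$ is the greatest. The chamber $B=\bt(\emptyset)$ containing $p$ is the \emph{base chamber}.

\begin{definition}
The \emph{extreme} rays of a cone $F$ are the elements of $\ex(F)=R(\bt(F))\subseteq F$. An inclusion of cones $F\subseteq G$ is \emph{free} if $G\setminus F\subseteq\ex(G)$.
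\end{definition}

It follows from \eqref{eq:interval} that for cones $K\subseteq G$,
\begin{equation}\label{eq:ex}
G\subseteq\bt(K)\iff \bt(G)=\bt(K)\iff \ex(G)\subseteq K.
\end{equation}
In particular, a ray $\rho\in G$ fails to be extreme if and only if $\rho\in\bt(G-\rho)$.

\subsection{Algebras}
Let $A$ be a basic finite dimensional algebra over an algebraically closed field, with $n$ simple modules. A subcategory of $\mods A$ is \emph{wide} if it is closed under kernels, cokernels and extensions. A \emph{brick} is a module whose endomorphism ring is a division ring. A pair $(M,P)$ with $P$ projective is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0=\Hom(P,M)$. It is also written $M\oplus P[1]$. Write $\Gen(M,P)=\Gen M$ for the category of quotients of finite sums of copies of $M$, and let $J(M,P)=M^\perp\cap{}^\perp\tau M\cap P^\perp$.

The space $V=K_0(\operatorname{proj}A)\otimes\R$ pairs with modules by $[P](X)=\dim\Hom(P,X)$. A module $X$ is \emph{$\theta$-semistable} if $\theta(X)=0$ and $\theta(X')\leq0$ for all submodules $X'$. The $g$-vector of a $\tau$-rigid pair satisfies
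\begin{equation}\label{eq:gvector}
g(M,P)(X)=\dim\Hom(M,X)-\dim\Hom(X,\tau M)-\dim\Hom(P,X).
\end{equation}

\begin{theorem}\label{thm:tau}
Let $A$ be $\tau$-tilting finite, that is, let it have finitely many basic $\tau$-rigid pairs.
\begin{enumerate}
\item \cite{DIJ19} The cones spanned by the $g$-vectors of the indecomposable summands of basic $\tau$-rigid pairs form a complete simplicial fan $\Sigma(A)$. Its cones are identified with these pairs.
\item \cite{Jas15,Yur18,BST19} For $\theta$ in the relative interior of a cone $F$, the $\theta$-semistable modules form $J(F)$. This wide subcategory has $n-|F|$ simple objects, which are the $\theta$-stable modules.
\item \cite{MS17,DIRRT23} Every wide subcategory is of the form $J(F)$.
\item \cite{AIR14} Every cone $F=(M,P)$ lies in a chamber $T$ with $\Gen T=\Gen M$. The rays of $T$ are the indecomposable $\Ext$-projectives of $\Gen M$ and the $Q[1]$ with $Q$ indecomposable projective and $\Hom(Q,M)=0$. Every other chamber $T'\supseteq F$ has $\Gen T'\supsetneq\Gen M$.
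\end{enumerate}
\end{theorem}

The description of $\wide A$ by shards in the next proposition is due to Mizuno \cite{Miz22}. A proof is included in order to verify the axioms.

\begin{proposition}\label{prop:algebra}
Let $A$ be $\tau$-tilting finite and $p=-[A]$. The cones $s_X=\{\theta: X\text{ is $\theta$-semistable}\}$, where $X$ runs through the bricks, make $\Sigma(A)$ a sharded fan with $\Psi(\Sigma(A))\simeq\wide A$. Moreover:
\begin{enumerate}
\item $T\leq T'$ implies $\Gen T\subseteq\Gen T'$, and $\Gen\bt(F)=\Gen F$ for every cone $F$;
\item the extreme rays of $(M,P)$ are the indecomposable summands $X$ of $M$ with $X\notin\Gen(M/X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
A non-simple object of a wide subcategory whose composition factors there are all isomorphic has a nonzero nilpotent endomorphism. Hence $J(Z)$ contains exactly one brick for every wall $Z$. The extension closure of a brick $X$ is wide with one simple object, so it equals $J(Z)$ for some wall $Z$. The convex cone $s_X$ is the union of the cones $F$ with $X\in J(F)$. It therefore has dimension $n-1$ and is a union of walls. This proves (S1). The point $p$ is admissible because $p(X)\neq0$, and $\nu_{s_X}(\theta)=-\theta(X)/\dim X$.

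Let $H$ be a ridge and let $S_1,S_2$ be the simple objects of $J(H)$. Their classes are linearly independent, since the forms $\nu_s$ with $s\in w(H)$ span a plane. Stability of $S_i$ is an open condition in $\spn s_{S_i}$, so $s_{S_i}/H$ is a line. Any other brick $X\in J(H)$ has both $S_1$ and $S_2$ as composition factors, so $\nu_{s_X}$ lies in the required open segment. One of the $S_i$ is a submodule of $X$. The inequality $\theta(S_i)\leq0$ on $s_X$ then shows that $s_X/H$ is a half-line. This proves (S2).

Let $Z$ be a wall with brick $X$, and let $T\supseteq Z$ be the chamber with $\Gen T=\Gen Z$. There are no nonzero maps from $\Gen T$ to $X$, so $g(T)(X)\leq0$ by \eqref{eq:gvector}. Thus $Z$ is an upper wall of $T$. By Theorem \ref{thm:tau}(4), every arrow strictly increases $\Gen$. This gives (S3), shows that $\bt(F)$ is the chamber described in Theorem \ref{thm:tau}(4), and proves (1). Since $\Ext^1(M,\Gen M)=0$ for $\tau$-rigid $M$, statement (2) follows from \eqref{eq:ex}.

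Finally, $w(F)$ is the set of bricks in $J(F)$, and a wide subcategory is the extension closure of its bricks. Hence $w(F)\mapsto J(F)$ is an isomorphism onto $\wide A$ by Theorem \ref{thm:tau}(3).
\end{proof}

\subsection{Arrangements}
Let $\Sigma$ be the fan of a simplicial arrangement, and let $p$ lie inside the base region. Among the hyperplanes containing a given ridge, two bound the sector containing $p$. These are called \emph{basic}. Each of the others is cut along the span of the ridge. The closures of the pieces left after all cuts are Reading's shards. Their intersections, ordered by reverse inclusion, form the shard intersection order, and they are in bijection with the chambers \cite{Rea11}.

Now let $\Sigma$ be the Coxeter fan of a finite Coxeter group $W$. A Cambrian fan is a simplicial coarsening of $\Sigma$ whose chambers, with the relation $\to$, form the Hasse diagram of a lattice \cite{Rea05,RS09}. The union of its walls is a union of shards, called \emph{retained}. If a retained shard contains a ridge at which it is not basic, then the two basic shards containing that ridge are retained. The intersections of retained shards are in bijection with the chambers of the Cambrian fan, and they form a lattice isomorphic to $\NC(W)$. For these facts see \cite[Secs.~7--8]{Rea11}.

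\begin{proposition}\label{prop:arrangement}
The fan of a simplicial arrangement is sharded, and its poset $\Psi$ is the shard intersection order. A Cambrian fan is sharded by the retained shards, and its poset $\Psi$ is $\NC(W)$.
\end{proposition}
\begin{proof}
For an arrangement, (S1) and (S2) hold by construction. Each arrow increases the number of hyperplanes separating a chamber from $p$, which gives (S3).

For a Cambrian fan, (S3) was recalled above. A Cambrian wall is a union of Coxeter walls, each of which lies in a retained shard. If two adjacent ones lay in different shards, the basic shards at their common ridge would be retained and would enter the interior of a Cambrian chamber. This is impossible, so (S1) holds. A Cambrian ridge contains a Coxeter ridge, and both lie in the same retained shards. There are at least two of these, so the two basic ones are among them. This gives (S2).

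In both cases, $w(F)\mapsto\bigcap_{s\in w(F)}s$ embeds $\Psi$ into the poset of intersections of the shards in question. By Lemma \ref{lem:unique} below, which uses only the axioms, $\Psi$ has one element for each chamber. The embedding is therefore surjective.
\end{proof}

\section{Comparing chains and flags}\label{sec:flags}

From now on $\Sigma$ is a sharded fan and $\Psi=\Psi(\Sigma)$. The first lemma describes the shards in terms of the base chamber. It will mostly be applied to the fans $\Sigma/K$. Call a shard \emph{full} if it is a hyperplane.

\begin{lemma}\label{lem:base}
The following hold.
\begin{enumerate}
\item The full shards are the spans of the walls of $B$. Every $\nu_s$ is nonnegative on $B$, and $\tp(\emptyset)=-B$.
\item If $e$ is a ray of $B$ and $s$ is a shard with $\nu_s(e)=0$, then $\R e\subseteq s$.
\item Let $G$ be a cone. Then all shards in $w(G)$ contain $\spn G$ if and only if $\spn G$ is spanned by a face of $B$.
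\end{enumerate}
\end{lemma}
\begin{proof}
A shard $s$ which is not full is a polyhedral cone with at least one facet, and each facet is a union of ridges. If $H$ is such a ridge, then $s/H$ is a half-line. By (S2),
\begin{equation}\label{eq:convex}
\nu_s\text{ lies in the open segment between the forms of two shards containing }H.
\end{equation}
Moreover, for any ridge $H$, the two lines in $\Sigma/H$ bound four quadrants, and by (S2) the other shards avoid the two quadrants containing $\pm p$. These two quadrants are therefore $\bt(H)/H$ and $\tp(H)/H$. Each line consists of an upper wall of $\bt(H)$ and a lower wall of $\tp(H)$.

(1) Let $s$ be full, and let $T$ be minimal among the chambers with a lower wall $Z\subseteq s$. Suppose that $T$ has a second lower wall, meeting $Z$ in the ridge $H$. Then $T=\tp(H)$. The shard $s$ contains an upper wall of $\bt(H)$, and the chamber above this wall is smaller than $T$. This is a contradiction, so $Z$ is the only lower wall of $T$.

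Let $T'\to T$ be the arrow across $Z$. If $T'\neq B$, then $T'$ has a lower wall, which meets $Z$ in a ridge $H$. Then $T'\neq\bt(H)$ and $T\neq\tp(H)$, although $s/H$ is a line. This is impossible. Hence $s$ is the span of a wall of $B$.

By \eqref{eq:convex}, every vertex of the convex hull of all $\nu_s$ comes from a full shard. Since the $\nu_s$ span $V^*$, all $n$ walls of $B$ lie in full shards, and every $\nu_s$ is a convex combination of their forms. So no wall meets the interior of $-B$, whereas the boundary of $-B$ is covered by walls. Thus $-B$ is a chamber.

(2) By (1) and \eqref{eq:convex}, the vector $e$ lies in the span of every facet of $s$. It therefore lies in the largest linear subspace of $s$.

(3) Sufficiency follows from (2). Conversely, assume that all $s\in w(G)$ contain $\spn G$. If such a shard is not full, then each of its facets contains $G$, so the ridge in \eqref{eq:convex} can be chosen to contain $G$. Hence every vertex of the convex hull of $\{\nu_s:s\in w(G)\}$ comes from a full shard. These forms span the annihilator of $G$, and the claim follows from (1).
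\end{proof}

\begin{lemma}\label{lem:heredity}
If $F\subseteq G$ are cones, then $F\cap\ex(G)\subseteq\ex(F)$.
\end{lemma}
\begin{proof}
Let $\rho\in G$. By Lemma \ref{lem:base}(1) for $\Sigma/(G-\rho)$, the ray $\rho$ lies in $\bt(G-\rho)$ if and only if $\nu_s(\rho)\geq0$ for all $s\in w(G-\rho)$. So $\rho\in\ex(G)$ if and only if $\nu_s(\rho)<0$ for some $s\in w(G-\rho)$. The result follows from $w(G-\rho)\subseteq w(F-\rho)$.
\end{proof}

The next lemma exchanges a ray which is not extreme. It plays the part which the mutation of tilting modules plays in \cite{Kai26}.

\begin{lemma}\label{lem:move}
Let $G$ be a cone and $a\in G\setminus\ex(G)$. There are a cone $G'=G-a+a'$ and an inclusion-preserving bijection $\mu$, from the cones containing $G$ to those containing $G'$, with the following properties:
\begin{enumerate}
\item $\mu(G)=G'$ and $\mu(\bt(G))=\bt(G')$;
\item $w(\mu(H))=w(H)$ for every cone $H\supseteq G$;
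\item $\mu(T)$ is a chamber with $\mu(T)>T$ for every chamber $T\supseteq G$.
\end{enumerate}
In $\Sigma/(G-a)$, the rays $a$ and $a'$ are opposite.
\end{lemma}
\begin{proof}
Passing to $\Sigma/(G-a)$, it may be assumed that $G=\{a\}$ with $a\in B$. By Lemma \ref{lem:base}(1), $a'=-a$ is a ray. By Lemma \ref{lem:base}(2), $w(G)=w(G')$. The fans $\Sigma/G$ and $\Sigma/G'$ lie in the same space $V/\R a$ and have the same shards. A complete fan is determined by the union of its walls, so they coincide. Define $\mu$ by $\mu(H)/G'=H/G$. Then (1) and (2) are immediate.

Let $z$ be a general interior point of $T$. For $N\gg0$ the point $z-Na$ lies in the interior of $\mu(T)$. The segment between these points avoids all ridges and meets walls transversally. Since $\nu_s(a)\geq0$ for all shards $s$, it crosses each of these walls along an arrow. Finally $\mu(T)\neq T$, because no chamber contains both $a$ and $-a$.
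\end{proof}

\begin{lemma}\label{lem:unique}
Let $F$ be a cone and let $U\in\Psi$ with $U\subseteq w(F)$. There is exactly one cone $G$ such that $w(G)=U$ and $F\subseteq G$ is free. Every cone $G_1\supseteq F$ with $w(G_1)=U$ satisfies $\bt(G_1)\leq\bt(G)$.

In particular, $\Psi$ is graded, the rank of $w(F)$ is $n-|F|$, and $T\mapsto w(R(T))$ is a bijection from the chambers to $\Psi$.
\end{lemma}
\begin{proof}
Write $U=w(G_0)$ and $d=|G_0|$, and let $D=\bigcap_{s\in U}s$, with $D=V$ if $U$ is empty. The set $D$ is convex, is a union of cones, and has the same span as $G_0$. So it is the union of its $d$-dimensional cones, and any two of these are joined by a sequence in which consecutive cones share a facet.

\emph{Step 1: every $d$-dimensional cone $G\subseteq D$ has $w(G)=U$.} Suppose that this holds for $G$, and let $G'\subseteq D$ be a $d$-dimensional cone sharing the facet $K$ with $G$. Then $G/K$ and $G'/K$ are opposite rays, and every shard containing the first contains both. By Lemma \ref{lem:base}(3), one of them is a ray of the base chamber of $\Sigma/K$. Hence $w(G')=w(G)$ by Lemma \ref{lem:move}.

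\emph{Step 2: the case $F=\emptyset$.} Call a cone $K\subseteq D$ \emph{inner} if its relative interior lies in that of $D$, or equivalently if $D/K$ is a linear subspace. By Step 1 and Lemma \ref{lem:base}(3) for $\Sigma/K$, this happens if and only if $\spn(D/K)$ is spanned by a face of $\bt(K)/K$. In other words, $K$ is inner if and only if there is a $d$-dimensional cone $G\subseteq D$ with $K\subseteq G\subseteq\bt(K)$. Such a cone is unique, because distinct faces of $\bt(K)$ have distinct spans.

The relative interiors of the inner cones partition the relative interior of $D$, which is an open $d$-cell. Additivity of the Euler characteristic with compact support and \eqref{eq:ex} give
\[
1=\sum_{K\text{ inner}}(-1)^{d-|K|}=\sum_{w(G)=U}\ \sum_{\ex(G)\subseteq K\subseteq G}(-1)^{|G\setminus K|}=\#\{G: w(G)=U,\ \ex(G)=G\}.
\]

\emph{Step 3: the general case.} Since $U\subseteq w(F)$, the cone $F$ lies in $D$. By Step 1 it lies in a cone $G$ with $w(G)=U$. The extreme rays of $G/F$ are the images of $\ex(G)\setminus F$, so existence and uniqueness follow from Step 2 for $\Sigma/F$. If $F\subseteq G_1$ is not free, apply Lemma \ref{lem:move} to a ray of $G_1\setminus F$ which is not extreme. This preserves $F$ and $w(G_1)$ and increases $\bt(G_1)$. After finitely many repetitions the free inclusion is reached, which proves the inequality.

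It follows that every strict inclusion $U\subsetneq w(F)$ comes from a strict inclusion of cones $F\subsetneq G$. Cones with different spans have different images under $w$, so $\Psi$ is graded as claimed. By \eqref{eq:interval}, the cones with $\ex(G)=G$ are exactly the $R(T)$, and $R(T)$ determines $T$.
\end{proof}

A \emph{flag} is a sequence of cones $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r=T$ ending in a chamber. It is said to \emph{lift} the face $\{w(F_1),\dots,w(F_{r-1})\}$ of $\Delta(\Psi)$. It is \emph{free} if every step $F_{k-1}\subset F_k$ is free.

\begin{theorem}\label{thm:lift}
Every face of $\Delta(\Psi)$ has exactly one free lift. If this lift ends in $T$, then every other lift ends in a chamber $T'<T$.
\end{theorem}
\begin{proof}
Given a chain $\hat1=U_0\supsetneq U_1\supsetneq\dots\supsetneq U_r=\hat0$, Lemma \ref{lem:unique} determines the terms $F_1,\dots,F_r$ of a free lift one after the other.

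Now take a lift which is not free. Choose $k$ and a ray $a\in F_k\setminus F_{k-1}$ which is not extreme in $F_k$. Let $\mu$ be the bijection of Lemma \ref{lem:move} for $F_k$ and $a$. Since $F_{k-1}\subseteq F_k-a$, the sequence
\[ F_0\subset\dots\subset F_{k-1}\subset\mu(F_k)\subset\dots\subset\mu(F_r) \]
is a flag. It lifts the same face and ends in a greater chamber. By (S3), repeating this step leads to the free lift.
\end{proof}

\begin{remark}
For algebras, the case $F=\emptyset$ of Lemma \ref{lem:unique} is the correspondence between wide subcategories and gen-minimal $\tau$-rigid modules of Buan, Hanson and Marsh \cite{BHM24}. Such modules also underlie their proof that mutation is transitive \cite{BHM25}. Identifications of the fans $\Sigma/G$ as in Lemma \ref{lem:move} are the subject of \cite{Kai25}. For arrangements, the first half of Theorem \ref{thm:lift} is closely related to Reading's bijection between chains and the faces of a pulling triangulation \cite{Rea11}. The second half is what makes a shelling possible.
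\end{remark}

\section{Ordering the maximal chains}\label{sec:ordering}

Assume that $n\geq2$. By Theorem \ref{thm:lift}, the facets of $\Delta(\Psi)$ correspond to the following objects.

\begin{definition}
A \emph{TF-order} of a chamber $T$ is an ordering $\rho_1,\dots,\rho_n$ of its rays such that $\rho_k\in\ex(\{\rho_1,\dots,\rho_k\})$ for all $k$. A chamber is \emph{positive} if it shares no ray with $B$.
\end{definition}

By Proposition \ref{prop:algebra}, the positive chambers of $\Sigma(A)$ are the basic $\tau$-tilting modules, and the condition on an ordering reads $T_k\notin\Gen(T_1\oplus\dots\oplus T_{k-1})$. These are the TF-orders of \cite{MT20}, which are in bijection with the complete $\tau$-exceptional sequences.

Let $T$ be positive. Call $F\subseteq T$ \emph{closed} if $\rho\in\ex(F+\rho)$ for all $\rho\in T\setminus F$, or equivalently if $\bt(F)\cap T=F$. Let $L_T$ be the poset of closed subsets. The next lemma says that $L_T$ is a convex geometry in the sense of \cite{EJ85}.

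\begin{lemma}\label{lem:closed}
Let $T$ be a positive chamber.
\begin{enumerate}
\item The sets $\emptyset$ and $T$ are closed, and intersections of closed sets are closed.
\item Let $G$ be closed and $F\subseteq G$. Then $F\subseteq G$ is free if and only if all sets between $F$ and $G$ are closed.
\item The poset $L_T$ is graded by cardinality, and its maximal chains are the TF-orders of $T$.
\end{enumerate}
Moreover, every free flag ends in a positive chamber $T$ and is a chain in $L_T$.
\end{lemma}
\begin{proof}
The empty set is closed because $T$ is positive, and the rest of (1) follows from Lemma \ref{lem:heredity}. By the same lemma, if $G$ is closed and $\rho\in G$, then $G-\rho$ is closed exactly when $\rho\in\ex(G)$. Together with (1) this gives (2).

Let $F\subsetneq G$ be closed. Then $G\not\subseteq\bt(F)$, so by \eqref{eq:ex} there is a ray $\rho\in\ex(G)\setminus F$. The set $G-\rho$ is closed and contains $F$. This proves (3).

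In a free flag, every ray $\rho$ of the last term is extreme in some term. By Lemma \ref{lem:heredity} it is extreme in $\{\rho\}$, so $\rho\notin B$. The terms are closed by (2) and descending induction.
\end{proof}

Fix a total order $\prec$ on $L_T$ which refines inclusion. For closed sets $F\subsetneq G$ define
\[ \lambda(F,G)=\max\nolimits_\prec\{C\in L_T: F\subseteq C,\ G\not\subseteq C\}. \]
This is a version of Stanley's labelling of semimodular lattices \cite{Sta74}. A saturated chain $F=F_0\subset\dots\subset F_m=G$ in $L_T$ receives the labels $\lambda_k=\lambda(F_{k-1},F_k)$. A position $0<k<m$ is a \emph{descent} if $\lambda_k\succ\lambda_{k+1}$.

\begin{lemma}\label{lem:labels}
Let $F\subsetneq G$ be closed, and consider the saturated chains from $F$ to $G$.
\begin{enumerate}
\item There is a chain with a descent at every position if and only if $F\subset G$ is free. It is then unique, and its labels are lexicographically greater than those of every other chain.
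\item Exactly one chain has no descent. Read from $G$ downwards, its labels are lexicographically greater than those of every other chain.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C=\lambda(F,G)$. Since $C\neq T$, some closed set is obtained from $C$ by adding one ray, and by maximality this set contains $G$. So $G\setminus C$ consists of a single ray $\rho(F,G)$. The set $G-\rho(F,G)=G\cap C$ is closed, whence $\rho(F,G)\in\ex(G)$.

For a saturated chain, the set of candidates for $\lambda(F,G)$ is the disjoint union of the sets of candidates for the $\lambda_k$. The $\lambda_k$ are therefore distinct, and their maximum is $\lambda(F,G)$. This maximum is attained at the step which adds $\rho(F,G)$. The same applies to every segment of the chain.

(1) By the previous paragraph, all positions are descents if and only if $F_k=F_{k-1}+\rho(F_{k-1},G)$ for all $k$. This recursion has at most one solution. If it has one, then all rays of $G\setminus F$ are extreme in $G$. Conversely, if $F\subset G$ is free, then all intermediate sets are closed and the recursion can be carried out. Suppose that another chain first deviates from the solution at step $k$. It adds a ray other than $\rho(F_{k-1},G)$, so its $k$-th label is smaller than $\lambda(F_{k-1},G)=\lambda_k$.

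(2) Similarly, there is no descent if and only if $F_{k-1}=F_k-\rho(F,F_k)$ for all $k$. This recursion can always be carried out, since the set on the right is closed and contains $F$. A chain which first deviates from it below $F_k$ has a label smaller than $\lambda(F,F_k)=\lambda_k$ at that step.
\end{proof}

The first main result can now be proved. List the positive chambers so that $T$ precedes $T'$ whenever $T>T'$. List the facets of $\Delta(\Psi)$ by their chambers, and for a fixed chamber in decreasing lexicographic order of $(\lambda_1,\dots,\lambda_n)$.

\begin{theorem}\label{thm:shelling}
For every sharded fan, this ordering is a shelling of $\Delta(\Psi)$. The complex is homotopy equivalent to a wedge of $(n-2)$-spheres, one for each positive chamber.
\end{theorem}
\begin{proof}
Let $\varphi$ be a face whose free lift ends in $T$. A facet containing $\varphi$ is a TF-order of some chamber $T'$ with a subflag lifting $\varphi$. By Theorem \ref{thm:lift}, either $T'<T$, or $T'=T$ and the TF-order refines the free lift. Such refinements exist by Lemma \ref{lem:closed}. By Lemma \ref{lem:labels}(1), the first facet containing $\varphi$ is thus the unique refinement of its free lift which has a descent at every inserted position.

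Conversely, take a TF-order and omit any set of its descents. The resulting flag is free by Lemma \ref{lem:labels}(1), so the face which it lifts first appears in the given facet. Hence the new faces of a facet are exactly those which contain all positions that are not descents. They have a unique minimal element, so the ordering is a shelling.

A pure shellable complex is a wedge of spheres of top dimension, indexed by the facets which are their own minimal new face. Here these are the TF-orders without descents. By Lemma \ref{lem:labels}(2), every positive chamber has exactly one.
\end{proof}

Theorem \ref{thm:intro1} follows by Propositions \ref{prop:algebra} and \ref{prop:arrangement}. For arrangements, the number of spheres recovers the M\"obius number computed in \cite{Rea11}.

\subsection{Convex ear decompositions}
For a positive chamber $T$, let $\Delta_T\subseteq\Delta(\Psi)$ consist of the faces lifted by flags in $L_T$. Distinct subsets of $T$ have distinct spans, so $w$ is injective on $L_T$ and $\Delta_T\simeq\Delta(L_T)$.

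\begin{theorem}\label{thm:ears}
For every sharded fan, the complexes $\Delta_T$, in the order fixed above, form a convex ear decomposition of $\Delta(\Psi)$.
\end{theorem}
\begin{proof}
The $\Delta_T$ cover $\Delta(\Psi)$ by Theorem \ref{thm:lift} and Lemma \ref{lem:closed}. Each $\Delta(L_T)$ is a subcomplex of $\Delta(2^T)$. The latter is the barycentric subdivision of the boundary of a simplex, and hence the boundary of a simplicial $(n-1)$-polytope. By Lemma \ref{lem:closed}(2), $L_T=2^T$ if and only if $R(T)=T$, that is, $T=-B$. This is the greatest chamber, so it comes first.

Let $T\neq-B$. By Theorem \ref{thm:lift}, a face of $\Delta_T$ lies in an earlier $\Delta_{T'}$ if and only if its flag in $L_T$ is not free. It remains to show that $\Delta_T$ is a ball whose boundary consists of these faces.

A face of codimension one has a single step $F\subset G$ with $|G\setminus F|=2$. It lies in two facets of $\Delta_T$ if this step is free, and in one otherwise. Let $\partial$ be the subcomplex generated by the faces of the second kind. By Lemma \ref{lem:closed}(2), no flag in $\partial$ is free.

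Conversely, let $F\subset G$ be a step of a flag which is not free, and take a lexicographically greatest saturated chain from $F$ to $G$. By Lemma \ref{lem:labels}(1), some position $k$ is not a descent. If $F_{k-1}\subset F_{k+1}$ were free, the same lemma would give a greater chain by changing $F_k$. So this inclusion is not free, and the flag lies in $\partial$. Thus $\partial$ consists exactly of the flags which are not free. The flag $\emptyset\subset T$ is one of them, so some face of codimension one lies in only one facet.

Lemma \ref{lem:labels}(2) says that $\lambda$, with the order $\prec$ reversed, is an EL-labelling of the dual of $L_T$. Hence $\Delta_T$ is shellable \cite{Bjo80}. A shellable complex in which every face of codimension one lies in at most two facets, and some such face in only one, is a ball \cite{DK74}. Its boundary is $\partial$, which completes the proof.
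\end{proof}

\subsection{Relationship with lexicographic shellability}
A bounded graded poset is dual CL-shellable if and only if it has a \emph{recursive coatom ordering} \cite{BW83}. In rank one there is no condition. In higher rank, this is an ordering $c_1,\dots,c_m$ of the coatoms such that:
\begin{enumerate}
\item[(R1)] each interval $[\hat0,c_j]$ has a recursive coatom ordering which begins with those of its coatoms that lie below some $c_i$ with $i<j$;
\item[(R2)] if $i<j$ and $U\leq c_i,c_j$, then there are $k<j$ and $U'\geq U$ such that both $c_k$ and $c_j$ cover $U'$.
\end{enumerate}

Let $A$ be $\tau$-tilting finite and let $N$ be any module. An ordering $X_1,\dots,X_m$ of pairwise non-isomorphic indecomposable modules is called a \emph{reverse TF-order over $N$} if
\[ X_j\notin\Gen(N\oplus X_{j+1}\oplus\dots\oplus X_m)\quad\text{for all }j. \]
The sum of the $X_j$ is not required to be $\tau$-rigid. The following argument goes back to the minimal covers of Auslander and Smal\o\ \cite{AS80}.

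\begin{lemma}\label{lem:AS}
Let $\Ncal$ be a finite set of pairwise non-isomorphic indecomposable modules, none of which lies in $\Gen N$. Then $\Ncal$ has a reverse TF-order over $N$.
\end{lemma}
\begin{proof}
By induction it suffices to find $X_1$ when $\Ncal$ is nonempty. Let $Y$ be the direct sum of the members of $\Ncal$, let $\mathfrak r$ be the radical of $\End(Y)$, and let $Y'$ be the sum of the images of all maps $N\to Y$. If every member were generated by $N$ and the other members, then $Y=Y'+\mathfrak rY$. Since $\mathfrak rY'\subseteq Y'$ and $\mathfrak r$ is nilpotent, this would give $Y=Y'\in\Gen N$, a contradiction.
\end{proof}

For a basic $\tau$-rigid module $F$, let $\Ncal(F)$ be the set of indecomposable modules $X\notin\Gen F$ such that $F\oplus X$ is $\tau$-rigid. By Proposition \ref{prop:algebra} and Lemma \ref{lem:unique}, the map $X\mapsto J(F\oplus X)$ is a bijection from $\Ncal(F)$ to the coatoms of the interval $[0,J(F)]$.

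\begin{theorem}\label{thm:CL}
Let $F$ be a basic $\tau$-rigid module with $|F|<n$. Every reverse TF-order of $\Ncal(F)$ over $F$ is a recursive coatom ordering of $[0,J(F)]$. In particular, $\wide A$ is dual CL-shellable.
\end{theorem}
\begin{proof}
The proof is by induction on $n-|F|$, and the case $n-|F|=1$ is trivial. Let $X_1,\dots,X_m$ be the given order and put $c_j=J(F\oplus X_j)$. Fix $j$ and write $F'=F\oplus X_j$. Let $U\leq c_j$, and let $F'\subseteq G$ be the free inclusion with $J(G)=U$. By Proposition \ref{prop:algebra}(2), the rays of $G\setminus F'$ lie in $\Ncal(F')\subseteq\Ncal(F)$. The claim is that
\begin{equation}\label{eq:claim}
U\leq c_i\text{ for some }i<j\iff X_k\in G\setminus F'\text{ for some }k<j.
\end{equation}
The implication from right to left is clear. Suppose that the right hand side fails. Then $X_j\notin\Gen(G/X_j)$, so $F\subseteq G$ is free. If $U\leq c_i$, then there is a cone $G_1\supseteq F\oplus X_i$ with $J(G_1)=U$. Lemma \ref{lem:unique} gives $\bt(G_1)\leq\bt(G)$. By Proposition \ref{prop:algebra}(1),
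\[ X_i\in\Gen G_1\subseteq\Gen G\subseteq\Gen(F\oplus X_j\oplus\dots\oplus X_m). \]
This forces $i\geq j$ and proves \eqref{eq:claim}. Condition (R2) follows by taking $U'=J(F'\oplus X_k)$.

For (R1), split $\Ncal(F')$ into the set $\Ncal_<$ of its members $X_k$ with $k<j$ and the set $\Ncal_>$ of those with $k>j$. By \eqref{eq:claim}, the set $\Ncal_<$ corresponds to the coatoms which must come first. Let $N$ be the direct sum of $F'$ and all members of $\Ncal_>$. No member of $\Ncal_<$ lies in $\Gen N$. By Lemma \ref{lem:AS}, there are reverse TF-orders of $\Ncal_<$ over $N$ and of $\Ncal_>$ over $F'$. Their concatenation is a reverse TF-order of $\Ncal(F')$ over $F'$, and it is a recursive coatom ordering by induction.

The last statement is the case $F=0$, where a reverse TF-order exists by Lemma \ref{lem:AS}.
\end{proof}

\begin{remark}
The shard intersection order of every finite Weyl group is of the form $\wide A$, see \cite[Sec.~4]{Eno22}, and is therefore dual CL-shellable. The orderings above depend on $F$ and not only on $J(F)$. Thus the stronger property of EL-shellability, known in the cases treated in \cite{Ban11,Pet11,BH22}, is not claimed in general.
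\end{remark}

\section{Example}\label{sec:example}

Let $A$ be the path algebra of the quiver $1\to2\leftarrow3$, so that $\wide A\simeq\NC(\mathfrak S_4)$. The indecomposable modules are the simples $S_1,S_2,S_3$, the projectives $P_1,P_3$ of length two, and the injective $I$ with socle $S_2$. The complex $\Delta(\wide A)$ is a graph with $12$ vertices and $16$ edges.

There are five basic $\tau$-tilting modules. All six orderings of $A=P_1\oplus S_2\oplus P_3$ are TF-orders, and they form the hexagon of proper nonzero Serre subcategories. The other four ears are the following paths.
\[
\begin{array}{c|c|c}
T&\text{TF-orders}&\text{consecutive vertices of }\Delta_T\\ \hline
P_1\oplus P_3\oplus I& I\text{ not last}& J(P_1),\ \add P_3,\ J(I),\ \add P_1,\ J(P_3)\\
P_1\oplus I\oplus S_1& S_1\text{ first}& \add S_3,\ J(S_1),\ \add P_1\\
P_3\oplus I\oplus S_3& S_3\text{ first}& \add S_1,\ J(S_3),\ \add P_3\\
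I\oplus S_1\oplus S_3& I\text{ last}& J(S_1),\ \add I,\ J(S_3)
\end{array}
\]
Each path meets the earlier ears exactly in its endpoints. For instance, the endpoint $\add P_1=J(S_1\oplus I)$ in the second row is not lifted freely there, because $S_1\in\Gen I$. Lemma \ref{lem:move} exchanges $S_1$ for $P_3$, and $J(P_3\oplus I)=\add P_1$ is an interior vertex of the path in the first row. The ears contribute $6+4+2+2+2=16$ edges, and the graph is homotopy equivalent to a wedge of five circles, as Theorem \ref{thm:shelling} predicts.

\end{document}
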